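\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Recovering a Galois cover from its specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and $E/k(T)$ a finite Galois extension with $E/k$ regular. We assume the $abc$ inequality over $k$, a proof of which was announced in 2026. We show that the set of specializations of $E/k(T)$ determines this extension, up to a M\"obius transformation of $T$, if it has at least $21$ branch points, or genus $>180$, or genus $\geq 2$ and degree $>1530$. No condition is imposed on the structure of the group or on the arithmetic of the branch points. We also show, in a wide range, that one specialization set is contained in another only when the first extension is a rational pullback of the second.
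\end{abstract}

\maketitle

\section{Introduction}

The main way to realize a finite group $G$ over a number field $k$ is to specialize a Galois extension $E/k(T)$ of group $G$ with $E/k$ regular. This produces an infinite set $\Sp(E)$ of number fields $E_t$, with $t\in\PP^1(k)$. We ask how much of $E/k(T)$ can be read off from this set, when one is not told which point gives which field.

Two operations produce no new field. The first is a M\"obius transformation of $T$; extensions related in this way are called \emph{equivalent}. The second, more general, is \emph{rational pullback}, which substitutes a non-constant $\varphi(T)\in k(T)$ for $T$. This leads to two questions.

\medskip
\noindent (A) \emph{If $\Sp(E)=\Sp(E')$, are $E/k(T)$ and $E'/k(T)$ equivalent?}

\smallskip
\noindent (B) \emph{If $\Sp(E_1)\subset\Sp(E_2)$, is $E_1/k(T)$ a rational pullback of $E_2/k(T)$?}
\medskip

\noindent Question (A) is the problem of specialization-equivalence, studied by K\"onig \cite{Kon17} for pullbacks of a fixed extension. Question (B) was raised by D\`ebes, K\"onig, Legrand and Neftin \cite{DKLN}. It is closely tied to the working hypothesis of D\`ebes \cite[\S2.4]{Deb18} and to Schinzel's problem on pencils of curves with a rational point in every fiber.

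Legrand \cite[\S4]{Leg16} gave two criteria for $\Sp(E_1)\not\subset\Sp(E_2)$. They compare the residue fields of the branch points and the inertia classes. Decomposition groups were added in \cite{KLN19}. These criteria are local: they exhibit a large prime at which the two sets behave differently. They depend only on data attached to the branch points, and many inequivalent extensions share these data.

Our method is global. It uses the $abc$ inequality over $k$, where $h$ is the logarithmic height relative to $k$:

\medskip
\noindent $(abc_k)$ \emph{for every $\varepsilon>0$ and all $y\in k\smallsetminus\{0,1\}$, one has
$$(1-\varepsilon)h(y)\leq\sum_{\p\,:\ y\equiv 0,1,\infty \bmod \p}\log\Nm\p+O_{k,\varepsilon}(1).$$}

\noindent A proof of $(abc_k)$ for all number fields was announced in 2026; see \cite[\S5]{H10}, which relies on a proof by OpenAI, and \cite{AAC26}. We have not checked these recent works, so we keep $(abc_k)$ as an explicit hypothesis. It enters only through proposition \ref{heights}.

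\medskip
\noindent\textbf{Theorem 1} (corollary \ref{torelli}). \emph{Assume $(abc_k)$. Let $E/k(T)$ be a regular Galois extension satisfying one of the following conditions:}

\noindent (1) \emph{it has at least $21$ branch points,}

\noindent (2) \emph{its genus is $>180$,}

\noindent (3) \emph{its genus is $\geq 2$ and its degree is $>1530$.}

\noindent \emph{Then every regular Galois extension of $k(T)$ with the same specializations, up to finitely many, is equivalent to $E/k(T)$.}
\medskip

Thus, in genus $\geq2$, question (A) has a positive answer outside finitely many values of the degree and the genus. For instance, a hyperelliptic curve $y^2=f(x)$ of genus $\geq 10$ is determined by the set of its quadratic twists that have a rational non-Weierstrass point (corollary \ref{hyper}). The answer is negative in genus $1$ (remark \ref{genus1}).

Theorem 1 comes from the following answer to question (B). Write $r_i$ for the branch point number of $E_i/k(T)$ and $g_i$ for its genus.

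\medskip
\noindent\textbf{Theorem 2} (theorem \ref{main}). \emph{Assume $(abc_k)$. Let $E_1/k(T)$ and $E_2/k(T)$ be non-trivial regular Galois extensions. Suppose that $g_2>9r_1$, or that $r_2\geq21$ and $r_1\leq\max(r_2,\,r_2^{5/4}/100)$. Then either $E_1/k(T)$ is a rational pullback of $E_2/k(T)$, or it has infinitely many linearly disjoint specializations with full Galois group that are not specializations of $E_2/k(T)$.}
\medskip

This gives non-parametricity criteria that apply even when the two extensions have the same branch points and the same inertia classes (corollary \ref{criterion}). We do not settle question (A) in the remaining small cases, nor question (B) when $r_1$ is very large in terms of $E_2/k(T)$.

The proof studies the pairs $(t,x)$ such that $E_{1,t}=E_{2,x}$. Beckmann's theorem \cite{Bec91,Leg16} and $(abc_k)$ bound the height of $x$ in terms of that of $t$. This use of $abc$ is due to Granville \cite{Gra07} for double covers and to K\"onig and Legrand \cite{KL21} for Galois covers. As in the twisting lemma of D\`ebes \cite{Deb99}, the pairs lift to rational points of a quotient surface. We then place them on few curves by the determinant method of Bombieri--Pila and Heath-Brown \cite{BP89,HB02}. That method was used by Fouvry and Koymans \cite{FK24} for the related problem of binary forms with the same values.

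If the group is large, the surface has large degree and the method applies directly (\S3.2). For small groups it gives nothing. In that case we exploit the fact that $t$ and $x$ meet branch points at the \emph{same} primes, and we prescribe two ramified primes that are almost as large as the height of $t$ (\S3.3.1). A last argument (\S3.3.2) takes the ratio of the two branch forms as a new coordinate and descends on the dimension as in \cite{ELV}. Applications are given in \S4.

\section{First statements on common specializations}

Notation is fixed in \S2.1. We relate ramification to heights in \S2.2, recall the counting theorem we need in \S2.3, and bound the common specializations along a curve in \S2.4.

\subsection{Basics}
Let $k$ be a number field of degree $m$ with ring of integers $O_k$. From now on, an \emph{extension} $E/k(T)$ is a non-trivial finite Galois extension with $E\cap\overline k=k$.

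\subsubsection{Branch points}
An extension has a group $G$, a degree $n$, a genus $g$, and corresponds to a cover $f:X\to\PP^1$. Let $\alpha_1,\dots,\alpha_r$ be its branch points and $e_1,\dots,e_r$ their ramification indices. One has $r\geq2$. Put $\rho=\sum_j(1-1/e_j)$, so that $\rho<r$ and
\begin{equation}\label{RH}
2g-2=n(\rho-2).
\end{equation}
For two extensions $E_1/k(T)$ and $E_2/k(T)$, we write $G_i,n_i,g_i,r_i,\rho_i$, and so on. Our results are invariant under equivalence, so we always assume that $\infty$ is not a branch point. We set $F(T)=\prod_j(T-\alpha_j)\in k[T]$.

\subsubsection{Specializations and heights}
If $t\in\PP^1(k)$ is not a branch point, $E_t\subset\overline k$ denotes the residue field of any point of $X$ above $t$. The set of these fields is $\Sp(E)$.

A subset of $\PP^1(k)$ is \emph{thin} if, up to a finite set, it is covered by finitely many sets $\tau(\Gamma(k))$, where $\Gamma$ is a geometrically irreducible projective curve over $k$ and $\tau:\Gamma\to\PP^1$ has degree $\geq2$. For each finite extension $L/k$, the set of $t$ with $[E_tL:L]<n$ is thin \cite[\S\S3.2--3.3]{Ser92}.

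Absolute values are normalized so that the product formula holds and $|y|_\p=\Nm\p^{-v_\p(y)}$. We put $H(y_0:\dots:y_N)=\prod_v\max_i|y_i|_v$ and $h=\log H$. The number of $t\in\PP^1(k)$ with $H(t)\leq B$ is asymptotic to a positive multiple of $B^2$ \cite{Sch79}. For $w\in O_k^2$, let $\|w\|$ be the largest modulus of a conjugate of a coordinate of $w$.

\subsubsection{Rational pullbacks}
Let $\varphi\in k(T)$ have degree $d\geq1$. We call $E_1/k(T)$ the \emph{pullback of $E_2/k(T)$ along $\varphi$} if some $k$-embedding $E_2\to E_1$ sends $T$ to $\varphi(T)$ and has an image that generates $E_1$ over $k(T)$. Equivalence is the case $d=1$. For a pullback, $E_{1,t}=E_{2,\varphi(t)}$ for all but finitely many $t$. Moreover
\begin{equation}\label{pull}
r_1\geq d(r_2-4)+4,\qquad\text{and}\qquad g_1-1\geq d(g_2-1)\ \text{ if } n_1=n_2 .
\end{equation}
Indeed, $\varphi$ has total ramification $2d-2$. Hence at least $dr_2-2(2d-2)$ preimages of the branch points of $E_2/k(T)$ are unramified, and these are branch points of $E_1/k(T)$. The second inequality is the Riemann--Hurwitz formula for $X_1\to X_2$, which has degree $d$ when $n_1=n_2$.

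\subsection{Ramification and heights}
Let $E/k(T)$ be an extension and $t$ a point that is not a branch point. Put $I_\p(t)=\max(0,v_\p(F(t)))$, with $I_\p(\infty)=0$. We use \cite[proposition 4.2]{Bec91} and \cite[\S2.2]{Leg16} in the following form.

\medskip
\noindent\textbf{Specialization Inertia Theorem.} \emph{There is a finite set $S$ of primes of $k$, independent of $t$, such that the following holds for $\p\notin S$.}

\noindent (1) \emph{The branch points are integral and pairwise incongruent above $\p$.}

\noindent (2) \emph{If $I_\p(t)=0$, then $\p$ is unramified in $E_t/k$.}

\noindent (3) \emph{If $I_\p(t)>0$, then $t$ is congruent to some $\alpha_j$ modulo a prime above $\p$, and the ramification index of $\p$ in $E_t/k$ is $e_j/\gcd(e_j,I_\p(t))$.}
\medskip

In particular $\p$ ramifies if $I_\p(t)=1$. When two extensions are in play, we fix one set $S$ that works for both. For a finite Galois extension $L/k$ with ramification indices $e_\p$, put
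$$\nu(L)=\sum_{\p\notin S,\ e_\p>1}\log\Nm\p,\qquad \delta(L)=\sum_{\p\notin S}\Big(1-\frac1{e_\p}\Big)\log\Nm\p .$$

\begin{proposition}\label{heights}
Assume $(abc_k)$ and let $\varepsilon>0$. With constants independent of $t$, one has

\noindent{\rm(1)} $(r-4-\varepsilon)h(t)-O(1)\leq\nu(E_t)\leq r\,h(t)+O(1)$,

\noindent{\rm(2)} $(\rho-2-\varepsilon)h(t)-O(1)\leq\delta(E_t)\leq\rho\,h(t)+O(1)$.
\end{proposition}

\begin{proof}
We may discard finitely many $t$. For each monic factor $P\in k[T]$ of $F$, one has
\begin{equation}\label{triv}
\sum_{\p\notin S}\max(0,v_\p(P(t)))\log\Nm\p\leq h(P(t))\leq\deg(P)h(t)+O(1).
\end{equation}
The two upper bounds follow from this and the Specialization Inertia Theorem.

Let $\sigma(t)$ be the sum of $\log\Nm\p$ over the $\p\notin S$ with $I_\p(t)>0$. We recall the argument of Elkies \cite{Elk91} for
\begin{equation}\label{elkies}
\sigma(t)\geq(r-2-\varepsilon)h(t)-O(1).
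\end{equation}
By Belyi's theorem, there is $\beta\in\mathbb Q(T)$, of degree $d\geq 1$ say, that is unramified outside $\{0,1,\infty\}$ and maps the $\alpha_j$ into this set. The set $\beta^{-1}\{0,1,\infty\}$ has $d+2$ elements. The $d+2-r$ elements other than the $\alpha_j$ form a divisor over $k$. Applying $(abc_k)$ to $\beta(t)$, with $\varepsilon/d$ in place of $\varepsilon$, gives
$$(d-\varepsilon)h(t)\leq\sigma(t)+(d+2-r)h(t)+O(1),$$
which is \eqref{elkies}.

Primes with $I_\p(t)=1$ ramify, so $\nu(E_t)\geq2\sigma(t)-\sum_{\p\notin S}I_\p(t)\log\Nm\p$. With \eqref{triv} and \eqref{elkies}, this gives the lower bound in (1). Finally, $1-\gcd(e,I)/e\geq1-I/e$ for $I\geq1$. Applying \eqref{triv} to the irreducible factors of $F$, we get $\delta(E_t)\geq\sigma(t)-(\sum_j1/e_j)h(t)-O(1)$. This gives the lower bound in (2).
\end{proof}

\subsection{Points of bounded height}
The next result is Broberg's version of Heath-Brown's theorem \cite{Bro04}. For this formulation, see \cite[\S2]{ELV}.

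\medskip
\noindent\textbf{Determinant Theorem.} \emph{Fix $N$, $D$ and $\varepsilon>0$. Let $W\subset\PP^N$ be a geometrically irreducible closed subvariety over $k$, of dimension $j\geq1$ and degree $d\leq D$. The points of $W(k)$ of height $\leq B$ lie on $O(B^{(j+1)/d^{1/j}+\varepsilon})$ hypersurfaces of degree $O(1)$, none of which contains $W$. The constants depend only on $k,N,D,\varepsilon$.}
\medskip

It implies a form of Hilbert's theorem that is uniform under changes of variable.

\begin{lemma}\label{HIT}
Fix a projective variety $Z\subset\PP^N$ and a morphism $\tau:Z\to\PP^1$, both over $k$, and fix $D,K,\varepsilon>0$. Let $\Gamma\subset Z_{\overline k}$ be an irreducible curve of degree $\leq D$. Assume that $\Gamma$ is not defined over $k$ or that $\deg\tau|_\Gamma\neq1$. Let $\gamma\in\PGL_2(k)$ and $Y\geq2$. Consider the $u\in\PP^1(k)$ with $H(u)\leq Y$ such that $\gamma(u)=\tau(z)$ for some $k$-point $z\in\Gamma$ with $H(z)\leq Y^K$. Their number is $O(Y^{1+\varepsilon})$, uniformly in $\Gamma$ and $\gamma$.
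\end{lemma}

\begin{proof}
If $\Gamma$ is not defined over $k$, its $k$-points also lie on a different conjugate curve, so there are at most $D^2$ of them. If $\tau|_\Gamma$ is constant, there is at most one $u$.

Otherwise $2\leq\deg\tau|_\Gamma=O(1)$. Fix an integer $a\geq2K/\varepsilon$. Embed $\Gamma$ in $\PP^1\times\PP^N$ by $z\mapsto(\gamma^{-1}\tau(z),z)$, and then in projective space by the monomials of bidegree $(a,1)$. The image has bounded degree, at least $2a$. The points to be counted have height $\leq Y^{a+K}$. By the Determinant Theorem and B\'ezout's theorem, there are $O(Y^{(a+K)/a+\varepsilon/2})$ of them.
\end{proof}

\subsection{Common specializations along a curve}
Fix two extensions $E_1/k(T)$ and $E_2/k(T)$.

\begin{definition}
A pair $(t,x)\in\PP^1(k)^2$ is \emph{matched} if $t$ and $x$ are not branch points of $E_1/k(T)$ and $E_2/k(T)$ respectively, $E_{1,t}=E_{2,x}$, and $[E_{1,t}:k]=n_1$. A matched pair is \emph{sporadic} if $x\neq\varphi(t)$ for every $\varphi$ along which $E_1/k(T)$ is the pullback of $E_2/k(T)$.
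\end{definition}

For each of the finitely many injective homomorphisms $\iota:G_1\to G_2$, let $Z_\iota$ be the quotient of $X_1\times X_2$ by $G_1$, acting through $(\mathrm{id},\iota)$. It is a geometrically irreducible projective surface over $k$. The natural map $\pi:Z_\iota\to\PP^1\times\PP^1$ is finite of degree $n_2$. Let $\tau$ be its first component.

\begin{lemma}\label{lift}
{\rm(1)} Every matched pair lies in $\pi(Z_\iota(k))$ for some $\iota$.

\noindent{\rm(2)} If $\Gamma\subset Z_\iota$ is a geometrically irreducible curve over $k$ with $\deg\tau|_\Gamma=1$, then $\pi(\Gamma)$ contains no sporadic pair.
\end{lemma}

\begin{proof}
(1) Choose $P_1\in X_1(\overline k)$ above $t$ and $P_2\in X_2(\overline k)$ above $x$. The rule $\omega(P_i)=\kappa_i(\omega)^{-1}P_i$ defines homomorphisms $\kappa_i:\mathrm{Gal}(\overline k/k)\to G_i$. They have the same kernel and $\kappa_1$ is onto. Hence $\kappa_2=\iota\kappa_1$ for some injective $\iota$, and the image of $(P_1,P_2)$ in $Z_\iota$ is rational.

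(2) Above a general point of $\PP^1$, the curve $\Gamma$ has a single point. This point is a $G_1$-orbit of pairs, and each point of the corresponding fiber of $f_1$ is the first coordinate of exactly one of these pairs. So the preimage of $\Gamma$ in $X_1\times X_2$ is the graph of a $k$-morphism $\psi:X_1\to X_2$ with $\psi(gP)=\iota(g)\psi(P)$. Thus $f_2\psi=\varphi f_1$ for some $\varphi:\PP^1\to\PP^1$, and $\pi(\Gamma)$ is the graph of $\varphi$.

If $\psi$ is constant, its value is fixed by $\iota(G_1)\neq1$. The value of $\varphi$ is then a branch point, so $\pi(\Gamma)$ contains no matched pair. Otherwise $G_1$ acts faithfully on $\psi^*E_2\subset E_1$, so this subfield generates $E_1$ over $k(T)$. Then $E_1/k(T)$ is the pullback of $E_2/k(T)$ along $\varphi$.
\end{proof}

\begin{proposition}\label{curves}
Fix $D,K,\varepsilon>0$ and a thin set $\Omega$. Let $\Delta\subset\PP^1\times\PP^1$ be a curve over $\overline k$ of bidegree at most $(D,D)$, let $\gamma\in\PGL_2(k)$ and let $Y\geq2$. Consider the points $t=\gamma(u)$ with $H(u)\leq Y$ and $H(t)\leq Y^K$. Uniformly in $\Delta$ and $\gamma$,

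\noindent{\rm(1)} $O(Y^{1+\varepsilon})$ of them lie in $\Omega$,

\noindent{\rm(2)} $O(Y^{1+\varepsilon})$ of them occur in a sporadic pair $(t,x)\in\Delta$ with $H(x)\leq Y^K$.
\end{proposition}

\begin{proof}
Under a fixed finite morphism of projective varieties, the height of a point is bounded by a constant times a power of the height of its image. So (1) follows from lemma \ref{HIT}, applied to the curves that define $\Omega$. For (2), the preimage of $\Delta$ in each $Z_\iota$ consists of $O(1)$ irreducible curves of degree $O(1)$. By lemma \ref{lift}, each sporadic pair on $\Delta$ lifts to a $k$-point of such a curve, and lemma \ref{HIT} applies to that curve.
\end{proof}

\section{Specializations and rational pullbacks}

The main result is stated in \S3.1 and proved in \S\S3.2--3.3. Throughout this section we assume $(abc_k)$ and fix two extensions $E_1/k(T)$ and $E_2/k(T)$.

\subsection{Statement of the result}
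We work under one of the following conditions.

\medskip
\noindent(Genus Hypothesis) \emph{$g_2-1>9\rho_1$.}

\smallskip
\noindent(Branch Number Hypothesis) \emph{$r_2\geq21$ and $r_1\leq\max(r_2,\,r_2^{5/4}/100)$.}
\medskip

\noindent The first holds whenever $g_2>9r_1$.

\begin{theorem}\label{main}
Under either hypothesis, the following are equivalent:

\noindent{\rm(1)} $E_1/k(T)$ is a rational pullback of $E_2/k(T)$,

\noindent{\rm(2)} $\Sp(E_1)\smallsetminus\Sp(E_2)$ is finite,

\noindent{\rm(3)} $E_{1,t}\in\Sp(E_2)$ for every $t$ outside a thin set.

\noindent If they fail, $\Sp(E_1)\smallsetminus\Sp(E_2)$ contains infinitely many linearly disjoint extensions of $k$ of group $G_1$.
\end{theorem}

\noindent\emph{Addendum} \ref{main}. Assume the Genus Hypothesis and put $\theta=3\sqrt{\rho_1/(g_2-1)}<1$. For every $\varepsilon>0$, only $O(B^{1+\theta+\varepsilon})$ points $t$ of height $\leq B$ occur in a sporadic pair $(t,x)$.
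\medskip

The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) follow from \S2.1. If (3) fails, then for every finite $L/k$ there is $t$ with $E_{1,t}\notin\Sp(E_2)$ and $[E_{1,t}L:L]=n_1$. This gives the last assertion by induction.

It remains to prove (3) $\Rightarrow$ (1). If (3) holds and (1) fails, then

\medskip
\noindent$(*)$ \emph{every $t$ outside some thin set $\Omega$ occurs in a sporadic pair $(t,x)$.}
\medskip

\noindent We show that $(*)$ is impossible. By proposition \ref{curves}(1), it would give $\gg B^2$ points $t$ of height $\leq B$ that occur in a sporadic pair.

\subsection{Proof under the Genus Hypothesis}
By the last remark, it is enough to prove the addendum. One has $g_2\geq2$, so $C=\rho_1/(\rho_2-2)$ is a positive rational number. For a matched pair, proposition \ref{heights}(2) gives $h(x)\leq(C+\varepsilon)h(t)+O(1)$.

Choose positive integers $a,b$ with $a=Cb$ such that $\pi^*\mathcal O(a,b)$ is very ample on every $Z_\iota$. In the corresponding embedding, $Z_\iota$ has degree $2abn_2$. A point above a matched pair with $H(t)\leq B$ has height $\ll B^{2a+b\varepsilon}$. By \eqref{RH},
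$$\frac{3\cdot2a}{\sqrt{2abn_2}}=3\sqrt{\frac{2C}{n_2}}=\theta .$$
After renaming $\varepsilon$, lemma \ref{lift}(1) and the Determinant Theorem place these pairs on $O(B^{\theta+\varepsilon})$ curves of bounded bidegree. Apply proposition \ref{curves}(2) to each curve, with $\gamma=\mathrm{id}$ and $Y=B$. The addendum follows. \qed

\subsection{Proof under the Branch Number Hypothesis}
For a matched pair, proposition \ref{heights}(1) gives
\begin{equation}\label{hx}
h(x)\leq\Big(\frac{r_1}{r_2-4}+\varepsilon\Big)h(t)+O(1).
\end{equation}

\subsubsection{First case: $r_1\leq r_2$}
We first construct many points $t$ whose specializations ramify at the same two very large primes.

\begin{lemma}\label{lattice}
Let $0<\eta<1/(4m)$. For every large $Q$, there are distinct primes $\q_1,\q_2\notin S$ with norms in $[Q,2Q]$, and $\gamma\in\PGL_2(k)$, with the following property. The points $t=\gamma(u)$ with $H(u)\leq Q^\eta$ satisfy $H(t)\ll Q^{1+3m\eta}$ and, with at most four exceptions,
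$$v_{\q_1}(F_1(t))=v_{\q_2}(F_1(t))=1 .$$
\end{lemma}

\begin{proof}
Let $\alpha_1\neq\alpha_2$ be two roots of $F_1$. By Chebotarev's theorem, there are $\gg Q/\log Q$ primes $\q\notin S$ with norm in $[Q,2Q]$ that split completely in the splitting field of $F_1$. For each of them, fix an embedding of this field into $k_\q$. For a pair $(\q_1,\q_2)$ of distinct such primes, put
$$\Lambda=\{(a,b)\in O_k^2:\ a\equiv\alpha_ib\bmod\q_i\ \text{ for }i=1,2\}.$$
This is a lattice of rank $2m$ and of index $\Nm\q_1\Nm\q_2\leq4Q^2$ in $O_k^2$.

Suppose that $\Lambda$ contains $w=(a,b)\neq0$ with $\|w\|^m<Q^{1-\eta}$. The ideal $(a,b)$ has norm $<Q$, so $b$ is a unit at $\q_1$ and $\q_2$. Then $t=a/b$ has height $<Q^{1-\eta}$, and $t\equiv\alpha_i\bmod\q_i$ for $i=1,2$. It is not a root of $F_1$, because it would then equal both $\alpha_1$ and $\alpha_2$. By \eqref{triv}, a given $t$ therefore arises from $O(1)$ pairs. There are $O(Q^{2-2\eta})$ possible $t$ and $\gg Q^2/(\log Q)^2$ pairs. So we can fix a pair for which no such $w$ exists.

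By Minkowski's second theorem, the last successive minimum of $\Lambda$ is $\ll Q^{2-(1-\eta)(2m-1)/m}$. Hence $\Lambda$ contains two $k$-independent vectors $w_j=(a_j,b_j)$ with $\|w_j\|^m\ll Q^{1+2m\eta}$. Put
$$\gamma(u)=\frac{a_1u+a_2}{b_1u+b_2}.$$
Then $H(\gamma(u))\ll Q^{1+2m\eta}H(u)$, which gives the height bound.

The determinant $a_1b_2-a_2b_1$ is non-zero, is divisible by $\q_1\q_2$, and has norm $\ll Q^{2+4m\eta}=o(Q^3)$. So its valuation at $\q_i$ is exactly $1$. If $\varpi$ is a uniformizer at $\q_i$, the map $u\mapsto(\gamma(u)-\alpha_i)/\varpi$ is thus given by a $\q_i$-integral matrix with unit determinant. Consequently $v_{\q_i}(F_1(\gamma(u)))=1$ unless $u$ reduces to one of two points modulo $\q_i$. If $u\neq u'$ have the same reduction, then $\Nm\q_i\ll H(u)H(u')$. Since $2\eta<1$, each of the two primes gives at most two exceptions for large $Q$.
\end{proof}

Put $s=\sqrt{r_1r_2}$. We claim that
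\begin{equation}\label{num}
\frac{4s}3>\frac{s^2}{r_2-4}+2 .
\end{equation}
The difference of the two sides is concave in $s$, and $\sqrt{2r_2}\leq s\leq r_2$. At $s=r_2$ it equals $r_2/3-6-16/(r_2-4)\geq1/17$. At $s=\sqrt{2r_2}$ it exceeds $8-3-2$. This proves \eqref{num}.

Fix small $\eta,\varepsilon>0$ and a large integer $N$, to be specified below. Let $Q$ be large in terms of these, and take $\q_1,\q_2,\gamma$ from lemma \ref{lattice}. Let $\mathcal M$ be the set of matched pairs $(t,x)$ such that $t=\gamma(u)$, $H(u)\leq Q^\eta$, and $t$ is not one of the exceptions.

For $(t,x)\in\mathcal M$, the primes $\q_1,\q_2$ ramify in $E_{1,t}=E_{2,x}$. So $t$ and $x$ are integral at both primes, and reduce to roots of $F_1$ and $F_2$ respectively. Divide $\mathcal M$ into at most $s^4$ classes according to these reductions.

\begin{lemma}\label{det}
For suitable $\eta,\varepsilon,N$ and all large $Q$, each class lies on a curve of bidegree at most $(Nr_1,Nr_2)$.
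\end{lemma}

\begin{proof}
Consider the polynomials $T^iU^jF_1(T)^aF_2(U)^b$ with
$$0\leq i<r_1,\quad 0\leq j<r_2,\quad 0\leq a,b<N,\quad a+b\geq N-1 .$$
They have distinct leading monomials, so they are linearly independent. Call them $P_1,\dots,P_M$, where $M=s^2N(N+1)/2$. It suffices to show that
$$\mathcal D=\det\big(P_i(t_l,x_l)\big)_{1\leq i,l\leq M}$$
vanishes for any $M$ pairs $(t_l,x_l)$ in one class. A non-zero linear combination of the $P_i$ then vanishes on the whole class. Assume that $\mathcal D\neq0$. Put $q=\Nm\q_1\Nm\q_2$ and $L_l=E_{1,t_l}=E_{2,x_l}$.

First let $\q\in\{\q_1,\q_2\}$. Expand the $P_i$ in monomials in $T-t_1$ and $U-x_1$. The coefficients are $\q$-integral, and a monomial of total degree $e$ has valuation $\geq e$ at every $(t_l,x_l)$. By the Cauchy--Binet formula, $v_\q(\mathcal D)$ is at least the least possible sum of the degrees of $M$ distinct monomials in two variables. There are $e+1$ monomials of degree $e$. Hence
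$$v_\q(\mathcal D)\geq M\Big(\frac23\sqrt{2M}-O(1)\Big)\geq M\Big(\frac23sN-O(1)\Big),$$
with absolute constants.

Next let $v$ be any other place. One has
$$|P_i(t_l,x_l)|_v\leq c_v\max(1,|t_l|_v)^{Nr_1}\max(1,|x_l|_v)^{Nr_2},$$
where $c_v$ is independent of the pair and equals $1$ at primes outside $S$. Suppose that $v=\p\notin S$ ramifies in $L_l$. Then $t_l$ and $x_l$ are $\p$-integral, and $\p$ divides both $F_1(t_l)$ and $F_2(x_l)$. So the bound improves to $\Nm\p^{-(N-1)}$.

The product formula for $\mathcal D$ now shows that, for some $l$,
\begin{multline}\label{pf}
\Big(\frac23sN-O(1)\Big)\log q\\ \leq Nr_1h(t_l)+Nr_2h(x_l)-(N-1)\big(\nu(L_l)-\log q\big)+O_N(1).
\end{multline}
By proposition \ref{heights}(1), one has
$$(r_2-4-\varepsilon)h(x_l)-O(1)\leq\nu(L_l)\leq r_1h(t_l)+O(1).$$
It follows that
\begin{align*}
r_1h(t_l)+r_2h(x_l)-\nu(L_l)&\leq r_1h(t_l)+\frac{4+\varepsilon}{r_2-4-\varepsilon}\,\nu(L_l)+O(1)\\
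&\leq\frac{s^2}{r_2-4-\varepsilon}\,h(t_l)+O(1).
\end{align*}
Also $h(t_l)\leq(1+3m\eta)\log Q+O(1)$ and $\log q=2\log Q+O(1)$. Dividing \eqref{pf} by $N\log Q$ gives
$$\frac{4s}3\leq\frac{(1+3m\eta)s^2}{r_2-4-\varepsilon}+2+O\Big(\frac1N\Big)+O_{N,\eta,\varepsilon}\Big(\frac1{\log Q}\Big).$$
Take $\eta$ and $\varepsilon$ small, then $N$ large, then $Q$ large. This contradicts \eqref{num}.
\end{proof}

Now assume $(*)$ and put $Y=Q^\eta$. There are $\gg Y^2$ points $t=\gamma(u)$ with $H(u)\leq Y$. By lemma \ref{lattice} and \eqref{hx}, these points, and all $x$ matched with them, have height $\leq Y^K$ with $K$ independent of $Q$. Apart from four exceptions, each such $t$ lies in $\Omega$ or occurs in a sporadic pair on one of the at most $s^4$ curves of lemma \ref{det}. By proposition \ref{curves}, there are only $O(Y^{3/2})$ such points. This is a contradiction for large $Q$. \qed

\subsubsection{Second case: $r_2<r_1\leq r_2^{5/4}/100$}
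Here $r_2>10^8$. Put $C=r_1/(r_2-4)>1$. Let $\Phi_i$ be the binary form of degree $r_i$ attached to $F_i$, multiplied by a positive integer so that its coefficients lie in $O_k$.

Let $(t,x)$ be a matched pair with $t,x\neq\infty$, and put $\mu=\max(h(t),h(x))$. By the finiteness of the class group and the unit theorem, we can write $t=a/b$ and $x=a'/b'$ with entries in $O_k$, $\|(a,b)\|^m\ll H(t)$ and $\|(a',b')\|^m\ll H(x)$. Put
$$\lambda=\Phi_2(a',b')/\Phi_1(a,b).$$
Every prime outside $S$ that ramifies in $E_{1,t}=E_{2,x}$ divides both the numerator and the denominator. With proposition \ref{heights}(1), this gives
$$h(\lambda)\leq\max(r_1h(t),r_2h(x))-\nu(E_{1,t})+O(1)\leq(4+\varepsilon)\mu+O(1).$$
Thus $(a,b,a',b',\lambda)$ is a point of logarithmic height $\leq(5+\varepsilon)\mu+O(1)$ on the hypersurface
$$V:\quad\Phi_2(a',b')=\lambda\,\Phi_1(a,b)$$
of $\mathbb A^5\subset\PP^5$. It lies in the open set $V^\circ$ defined by $bb'\lambda\neq0$. Call an irreducible closed subvariety $W\subset V_{\overline k}$ \emph{dominant} if the map $(a/b,\,a'/b'):W\cap V^\circ\to\mathbb A^2$ is dominant. Degrees below are those of the closures in $\PP^5$.

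\begin{lemma}\label{degree}
A dominant subvariety $W$ has degree at least $r_2/3$.
\end{lemma}

\begin{proof}
Choose a smooth point $w\in W\cap V^\circ$ at which the differentials of $a/b$ and $a'/b'$ are independent, and such that $t_0=(a/b)(w)$ is not a root of $F_1$. Choose a tangent vector $\xi$ at $w$ that is killed by the first differential but not by the second.

Inside the hyperplane $a=t_0b$, there is an affine subspace through $w$, of codimension $\dim W-1$ in $\mathbb A^5$, whose direction meets $T_wW$ in the line spanned by $\xi$. It meets $W$ transversally at $w$. The component $\Gamma$ of the intersection through $w$ is a curve of degree $\leq\deg W$. On this curve $a'/b'$ is non-constant, and
$$\Phi_2(a',b')=\Phi_1(t_0,1)\,\lambda\,b^{r_1}.$$

On the smooth projective model of $\Gamma$, the function $a'/b'$ takes each of the $r_2$ roots of $F_2$ as a value. A point where it does so is a point at infinity, a zero of $\lambda$, or a zero of $b$. There are at most $\deg W$ points of each kind.
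\end{proof}

We now cover the points that come from matched pairs with $H(t)\leq B$. By \eqref{hx}, they have height $\ll B^{5C+\varepsilon}$ for every $\varepsilon>0$. Start from the irreducible components of $V$, and treat each dominant variety $W$ in the list as follows.

\smallskip
\noindent - If $W$ is not defined over $k$, replace it by the components of its intersection with a different conjugate.

\noindent - Otherwise, replace it by the components of its intersections with the hypersurfaces given by the Determinant Theorem.
\smallskip

Each step lowers the dimension and keeps the degrees bounded. A dominant variety has dimension $j\in\{2,3,4\}$. By lemma \ref{degree}, its degree $d$ satisfies $d^{1/j}\geq(r_2/3)^{1/4}$. Since $5\cdot(5+4+3)\cdot3^{1/4}<80$, the process ends with $O(B^{80C/r_2^{1/4}})$ non-dominant varieties of bounded degree. The part of each that lies in $V^\circ$ maps into a curve of bounded bidegree in $\PP^1\times\PP^1$.

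Add the two curves $t=\infty$ and $x=\infty$, and apply proposition \ref{curves}(2). As $80C/r_2^{1/4}\leq0.8\,r_2/(r_2-4)<0.9$, only $O(B^{1.9})$ points $t$ of height $\leq B$ occur in a sporadic pair. This contradicts $(*)$ and completes the proof of theorem \ref{main}. \qed

\section{Equivalent and non parametric extensions}

We still assume $(abc_k)$. Theorem 1 is proved in \S4.1, and \S4.2 gives examples.

\subsection{Criteria}
As in \cite{Leg16}, an extension $E/k(T)$ of group $G$ is called \emph{$G$-parametric over $k$} if $\Sp(E)$ contains every Galois extension of $k$ of group $G$.

\begin{corollary}\label{criterion}
Let $E_1/k(T)$ and $E_2/k(T)$ be inequivalent extensions of the same degree $n$. Assume one of the following:

\noindent{\rm(1)} $r_1\leq r_2$ and $r_2\geq21$,

\noindent{\rm(2)} $g_1\leq g_2$, $r_1\leq20$ and $g_2>180$,

\noindent{\rm(3)} $g_1\leq g_2$, $g_2\geq2$ and $n>1530$.

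\noindent Then $\Sp(E_1)\smallsetminus\Sp(E_2)$ contains infinitely many linearly disjoint extensions of $k$ of group $G_1$. In particular, if $G_1\cong G_2$, then $E_2/k(T)$ is not $G_2$-parametric over $k$.
\end{corollary}

\begin{proof}
In each case, \eqref{pull} shows that $E_1/k(T)$ can be a pullback of $E_2/k(T)$ only along a map of degree $1$. So it is not a pullback, and it suffices to check a hypothesis of theorem \ref{main}.

In case (1), the Branch Number Hypothesis holds. In case (2), one has $g_2-1\geq180>9\rho_1$. In case (3), one has $\rho_1\leq\rho_2$ by \eqref{RH}, and $n\leq84(g_2-1)$ by Hurwitz's bound. Hence
\begin{equation}\label{1530}
\frac{9\rho_1}{g_2-1}\leq\frac{9\rho_2}{g_2-1}=\frac{18}n+\frac{18}{g_2-1}\leq\frac{1530}n<1,
\end{equation}
and the Genus Hypothesis holds.
\end{proof}

For example, let $|G|>1530$. A $G$-parametric extension of genus $\geq2$ must then be, up to equivalence, the unique regular realization of $G$ over $k$ of least genus.

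\begin{corollary}\label{torelli}
Let $E/k(T)$ be an extension with $r\geq21$, or with $g>180$, or with $g\geq2$ and $n>1530$. If $\Sp(E)$ and $\Sp(E')$ differ by a finite set, then $E/k(T)$ and $E'/k(T)$ are equivalent.
\end{corollary}

\begin{proof}
By Hilbert's theorem, $n$ is the largest degree attained by infinitely many fields in $\Sp(E)$. So the two extensions have the same degree. Suppose that they are inequivalent. If one of them has at least $21$ branch points, number them so that $r_1\leq r_2$. Otherwise, number them so that $g_1\leq g_2$. One of the three conditions of corollary \ref{criterion} then holds, so $\Sp(E_1)\smallsetminus\Sp(E_2)$ is infinite. This is a contradiction.
\end{proof}

\subsection{Examples}

\subsubsection{Quadratic extensions}
If $P\in k[T]$ is separable and non-constant, the extension $k(T)(\sqrt{P(T)})/k(T)$ has at least $\deg P$ branch points. Its specialization at $t\in k$ with $P(t)\neq0$ is $k(\sqrt{P(t)})$. Corollary \ref{torelli} therefore gives the following.

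\begin{corollary}\label{hyper}
Let $P,R\in k[T]$ be non-constant and separable, with $\deg P\geq21$. Suppose that their non-zero values on $k$ represent the same classes in $k^*/k^{*2}$, up to finitely many. Then the smooth projective curves $y^2=P(x)$ and $y^2=R(x)$ are isomorphic over $k$.
\end{corollary}

For instance, let $P$ have even degree $\geq22$, and assume that no non-trivial M\"obius transformation permutes its roots. The extensions $k(T)(\sqrt{cP(T)})/k(T)$, for $c\in k^*/k^{*2}$, all have the same branch points and inertia classes, so the criteria of \cite{Leg16} do not separate them. They are pairwise inequivalent. By corollary \ref{criterion}, none of their specialization sets is contained in another.

\begin{remark}\label{genus1}
Corollary \ref{torelli} does not extend to genus $1$. Let $y^2=P(x)$ and $y^2=R(x)$, with $P$ and $R$ cubic, be $k$-isogenous elliptic curves with different $j$-invariants. Only finitely many of their quadratic twists have a rational torsion point of order $>2$. So, with finitely many exceptions, a square class is represented by $P$ (or by $R$) exactly when the corresponding twist has positive rank. The rank is invariant under isogeny. Hence these two inequivalent extensions have the same specializations, up to finitely many.
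\end{remark}

\subsubsection{Large groups}
If the group is large, a typical specialization also determines the point it comes from.

\begin{corollary}
Let $E/k(T)$ have genus $\geq2$ and degree $>1530$. Let $A\subset\PGL_2(k)$ be the finite group of transformations of $T$ that extend to $k$-automorphisms of $E$. For all $t\in\PP^1(k)$ outside a set of density zero with respect to height, the points $x\in\PP^1(k)$ with $E_x=E_t$ are exactly those of the orbit $A\cdot t$.
\end{corollary}

\begin{proof}
Take $E_1=E_2=E$. The Genus Hypothesis holds by \eqref{1530}. By \eqref{pull}, the extension is its own pullback exactly along the elements of $A$. Now apply addendum \ref{main}, and discard the thin set of $t$ with $[E_t:k]<n$.
\end{proof}

\end{document}
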